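\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\rk}{\operatorname{rk}}

\title{Criteria for the Fourier transform of an elementary function to be elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{ABSTRACT}
\vskip .1in

An elementary function over a local field $F$ is a product
$\psi(-Q)\prod\chi_j(P_j)$ of an additive character of a rational
function and multiplicative characters of polynomials. For $F=\R,\C$
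and $\det Q''\neq0$, Etingof, Kazhdan and Polishchuk proved that if its
Fourier transform is elementary for all $\psi$, then $Q'$ is birational
and the two phases are Legendre dual. We prove this over every local
field, of any characteristic. Over $\R$ and $\C$ we show that a single
$\psi$ is enough.

We then obtain converse statements. Over $\C$, an identity in a weak
sense exists if and only if $Q'$ is birational and the stationary phase
series is one-loop exact. For generic $\chi_j$ over $\R$ or $\C$, with
no assumption on the Hessian, the transform is piecewise elementary if
and only if $Q'-\sum s_jP_j'/P_j$ is birational for general $s$. In
particular, every real homaloidal polynomial satisfies a local
functional equation, up to a factor polynomial in the exponent. We also
give an algebraic characterization of the polynomials that satisfy the
functional equation in its classical form.

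\section{Introduction}

\subsection{Motivations}

The Fourier transform of a Gaussian is a Gaussian. Etingof, Kazhdan and
Polishchuk \cite{EKP} asked which other elementary functions have an
elementary transform. Their general result \cite[Theorem 2.1]{EKP} is a
necessary condition over $\R$ and $\C$, the \emph{semiclassical
condition}: the gradient of the phase is birational, and the dual phase
is its Legendre transform. They expected the same over non-archimedean
fields. Their sufficient conditions concern monomials in coordinates,
norms, or relative invariants of prehomogeneous vector spaces.

Two later works are close to ours. Kontsevich and Odesskii \cite{KO}
studied a formal version of the question, in which the stationary phase
series is required to consist of its first term. Sato and Kogiso
\cite{SK} found non-prehomogeneous quartics that satisfy the functional
equation of Sato and Shintani \cite{SS}. They pointed out that
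characterizing such polynomials is an open problem, and gave further
examples in \cite{KS}. Our purpose is to extend the necessary condition
to all local fields, and to find sufficient conditions that use no
group action.

\subsection{Statement of the problem}\label{stat}

Let $F$ be a local field with normalized absolute value $|\cdot|$, so
that $|z|=z\bar z$ for $F=\C$. If $F$ is archimedean, put
$\psi(x)=\exp(\sqrt{-1}\operatorname{Tr}_{F/\R}x)$. Otherwise let $\psi$
be an additive character whose conductor is the ring of integers $\OO$.
Every nontrivial unitary additive character is $\psi(t\,\cdot)$ with
$t\in F^*$. Using the self-dual measure for $\psi$, put
$$
\F_t\phi(p)=|t|^{n/2}\int_{F^n}\psi(t\,px)\phi(x)\,dx .
$$
Consider the elementary functions
$$
g_t=a\,\psi(-tQ),\quad a=\prod_{j=1}^k\chi_j(P_j);\qquad
g_t^*=a^*\psi(tQ^*),\quad a^*=\prod_{j=1}^l\chi_j^*(P_j^*).
$$
Put $P=\prod P_j$ and $U=\{P\neq0\}$. We assume, as we may, that $Q$ is
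regular on $U$. The same conventions apply to the starred data.

\begin{definition}
For non-archimedean $F$, \emph{identity $(I_t)$} means that for some
constant $C_t$
$$
\int g_t\,\F_t\phi=C_t\int g_t^*\phi
$$
whenever $\phi\in C_c^\infty(U^*)$ and $\F_t\phi\in C_c^\infty(U)$. For
archimedean $F$, it means that for some $C_t$ and all large $N$
\begin{equation}\label{weak}
\F_t(\PP^Ng_t)=C_t\,\widehat{\PP}^{\,N}g_t^*\quad\text{on }U^*,
\qquad \PP=P\bar P .
\end{equation}
Here, for a differential operator $E$ with polynomial coefficients,
$\widehat E$ is defined by $\F_tE=\widehat E\F_t$.
\end{definition}

Equation (\ref{weak}) tests the equality $\F_tg_t=C_tg_t^*$ on a subspace
of the space $\mathcal S_N$ of \cite[\S2.4]{EKP}. Thus over every $F$,
an identity of distributions, or an identity in the weak sense of
\cite{EKP}, implies $(I_t)$.

\medskip
\noindent{\bf Question.} When does $(I_t)$ hold?

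\subsection{Results of the paper}

In Section 2 we prove the semiclassical condition over all local fields,
and over $\R$ and $\C$ we deduce it from one value of $t$
(Theorem \ref{A}). The non-archimedean proof uses $p$-adic stationary
phase (cf.\ \cite{He}), as suggested in \cite{EKP}. The archimedean
proof uses reduction modulo a prime. The idea of recovering the graph of
$Q'$ in this way comes from Kontsevich's arithmetic support of a
$D$-module \cite{Ko}.

In Section 3 we answer the question for $F=\C$ and $\det Q''\neq0$. An
identity valid for all $t$ exists exactly when $Q'$ is birational and
the formal condition of \cite{KO} holds (Theorem \ref{B}).

In Section 4 we drop the assumption on the Hessian and let the $\chi_j$
vary. Over $\R$ and $\C$, a logarithmic form of the semiclassical
condition is then necessary and sufficient. We also prove a
corresponding necessary condition over $p$-adic fields
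(Theorem \ref{C}).

In Section 5 we apply this to homaloidal polynomials and to the problem
of Sato and Kogiso (Theorem \ref{D}).

We obtain no sufficient condition over non-archimedean fields.

\section{The semiclassical condition over an arbitrary local field}

\subsection{Formulation of the theorem}

If $Q'$ is birational, the Legendre transform of $Q$ is the rational
function $L$ defined by $L(Q'(x))=xQ'(x)-Q(x)$. Its gradient $L'$ is the
inverse of $Q'$.

\begin{thm}\label{A}
Suppose that $P^*\circ Q'$ is not identically zero, which is automatic
if $\det Q''\not\equiv0$. Assume that $(I_t)$ holds for all $t$ if $F$ is
non-archimedean, and for at least one $t$ if $F=\R$ or $\C$. Then $Q'$ is
birational and $Q^*-L$ is constant.
\end{thm}

\begin{rem}
The assumption on $P^*\circ Q'$ is needed, as $Q=Q^*=0$, $a=\chi(x)$
shows. One value of $t$ is not enough in the non-archimedean case.
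Indeed, let $\operatorname{char}F\neq2$, let $\pi$ be a uniformizer, and
let $Q=x^2/2+c/(x^2-\pi)$ with $c\neq0$ small. Then
$\psi(-Q)=\psi(-x^2/2)$, while $Q'$ has degree $5$.
\end{rem}

\subsection{Proof for non-archimedean fields}\label{nonarch}

Choose $x_0\in U$ with $p_0=Q'(x_0)\in U^*$. Such points are Zariski
dense. Let $|t|\to\infty$, choose $\eps\in F^*$ with
$|\eps|\asymp|t|^{-2/5}$, and put $\delta=(t\eps)^{-1}$. Then $\eps$,
$\delta/\eps$, $t\delta^2$ and $t\eps^3$ tend to $0$. Take
$$
\phi(p)=\psi(-tx_0p)\,1_{p_0+\eps\OO^n}(p).
$$
Its transform is
$$
\F_t\phi(x)=|t|^{n/2}|\eps|^n\psi(tp_0(x-x_0))\,1_{x_0+\delta\OO^n}(x).
$$
For large $t$ we may use $\phi$ in $(I_t)$. Since $t\delta^2\to0$, the
function $g_t\F_t\phi$ is constant on its support. Hence
\begin{equation}\label{coh}
g_t(x_0)=C_t|t|^{n/2}\int_{p_0+\eps\OO^n}g_t^*(p)\psi(-tx_0p)\,dp .
\end{equation}
In particular, the integral is nonzero.

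Cut the domain into balls $p_1+\delta\OO^n$. On such a ball the integrand
is a constant times $\psi(t(Q^{*\prime}(p_1)-x_0)(p-p_1))$. Its integral
vanishes unless $Q^{*\prime}(p_1)-x_0\in\eps\OO^n$. So this inclusion
holds for some $p_1\in p_0+\eps\OO^n$, and in the limit
$Q^{*\prime}(p_0)=x_0$. Thus $Q^{*\prime}\circ Q'=\mathrm{id}$. It
follows that $Q'$ is birational and that $Q^{*\prime\prime}(p_0)$ is
invertible.

We now know that $Q^*-L$ has zero differential. In positive
characteristic this does not make it constant, so we evaluate
(\ref{coh}). Recall Weil's formula \cite{W}. Let $q$ be a quadratic form
with nondegenerate polar form $B$. Suppose that a lattice $\Lambda$
contains its dual with respect to $\psi\circ B$, and that $\psi\circ q=1$
on this dual. Then $\int_\Lambda\psi(q)=\gamma(q)|\det B|^{-1/2}$, where
$\gamma(q)\neq0$ depends only on the equivalence class of $q$.

Let $q_p$ be the quadratic term of the Taylor series of $Q^*$ at $p$. The
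higher terms do not affect (\ref{coh}), since $t\eps^3\to0$. For the form
$tq_{p_0}$ the dual of $\eps\OO^n$ has radius $O(|\delta|)$, so Weil's
formula applies. For large $t$ we get
\begin{equation}\label{amp}
a(x_0)=C_t\,\gamma(tq_{p_0})\,|\det Q^{*\prime\prime}(p_0)|^{-1/2}\,
a^*(p_0)\,\psi\big(t(Q^*-L)(p_0)\big).
\end{equation}
The $GL_n(F)$-orbit of $q_{p_0}$ is open, because the differential
$X\mapsto B(Xy,y)$ of the orbit map is surjective, also in
characteristic $2$. So for $p$ near $p_0$ the forms $q_p$ and $q_{p_0}$
are equivalent. Moreover $a$, $a^*$ and $|\det Q^{*\prime\prime}|$ are
locally constant. Comparing (\ref{amp}) at $p$ and $p_0$ gives
$\psi(t(Q^*-L)(p))=\psi(t(Q^*-L)(p_0))$ for all large $t$. Hence the
rational function $Q^*-L$ is constant near $p_0$, and so is
constant.\qed

\subsection{Reduction modulo a prime}

Let $D=\C\langle x_i,\dd_i\rangle$ be the Weyl algebra. Put
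$\xi_i=-\dd_i$. Then $D$ is also the Weyl algebra in the variables $\xi$,
with $x_i=\dd/\dd\xi_i$.

\begin{lem}\label{modl}
Let $u(x)=e^{S}\prod P_j^{\la_j}$ and
$u^*(\xi)=e^{S^*}\prod(P_j^*)^{\la_j^*}$, where $S\in\C[x,1/P]$,
$S^*\in\C[\xi,1/P^*]$, and the exponents are complex. Put
$\omega_i^*=\dd\log u^*/\dd\xi_i$.

(i) If $A(\dd)u=0$ for a polynomial $A$, then $A(S')\equiv0$.

(ii) Suppose that $P^*(-S')\not\equiv0$, and that for some $K,M$ the
operators $P^*(\xi)^K(x_i-\omega_i^*(\xi))^M$ lie in $D$ and kill $u$.
Then $S^{*\prime}(-S'(x))=x$.
\end{lem}

\begin{proof}
The hypotheses are identities in $\C[x,1/P]$, on which $\dd_i$ acts as
$\nabla_i=\dd_i+\dd_i\log u$. Suppose that the conclusion fails. Let
$R\subset\C$ be a finitely generated ring containing all coefficients
and exponents. Adjoin to it the inverse of a nonzero coefficient of each
nonzero numerator and denominator involved.

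There are homomorphisms $R\to\FF_\ell$ for arbitrarily large primes
$\ell$. Indeed, $R$ maps to a number field by the Nullstellensatz, and
infinitely many primes split completely in that field. Reduce along one
of them, with $\ell\ge M$ in case (ii). The hypotheses persist, and the
conclusion still fails.

In characteristic $\ell$ one has Jacobson's formula
$(\dd_i+h)^\ell=\dd_i^\ell+h^\ell+\dd_i^{\ell-1}(h)$. Together with
$\dd_i+\dd_iP_j/P_j=P_j^{-1}\circ\dd_i\circ P_j$, it gives
\begin{equation}\label{curv}
\nabla_i^\ell=\dd_i^\ell+(\dd_iS)^\ell+
\sum_j(\la_j^\ell-\la_j)(\dd_iP_j/P_j)^\ell .
\end{equation}
Here $\la_j\in\FF_\ell$, so $\nabla_i^\ell$ acts on $\FF_\ell(x)$ as
multiplication by $(\dd_iS)^\ell$. Hence $A(\nabla)^\ell$ is
multiplication by $A(S')^\ell$. In case (i) it kills $1$, a
contradiction.

In case (ii) the same computation shows that $P^*(\xi)$ acts invertibly
on $\FF_\ell(x)$. So $(x_i-\omega_i^*)^\ell$ kills $1$. By (\ref{curv})
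in the variables $\xi$, this operator is
$x_i^\ell-(\dd S^*/\dd\xi_i)^\ell$. It acts as multiplication by the
$\ell$-th power of $x_i-(\dd S^*/\dd\xi_i)(-S')$. So this function is
zero for all $i$, again a contradiction.
\end{proof}

\subsection{Proof for archimedean fields}\label{arch}

Put $\tau=\sqrt{-1}\,t$ and $\xi=\tau p$. If $F=\C$, we let $D$ act on
distributions by holomorphic differential operators. In both cases
$\widehat{x_i}=\dd/\dd\xi_i$ and $\widehat{\dd_i}=-\xi_i$.

Write $\chi_j(z)=z^{\la_j}\bar z^{\la_j'}$ if $F=\C$, and
$\chi_j(z)=\pm|z|^{\la_j}$ if $F=\R$. Put
$$
\alpha=\prod P_j^{\la_j},\qquad u=\alpha e^{-\tau Q},\qquad
u_N=P^{N'}u,
$$
where $N'=N$ for $\C$ and $N'=2N$ for $\R$. Define $\alpha^*$ in the same
way. Take $N$ so large that $G=\PP^Ng_t$, extended by zero, is
continuous. It has polynomial growth.

\begin{lem}\label{back}
If $E\in D$ and $\widehat E\F_tG$ is supported on a hypersurface
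$R(\xi)=0$, then $R(-\dd)^KEu_N=0$ for large $K$.
\end{lem}

\begin{proof}
A tempered distribution has finite order, so $R^K\widehat E\F_tG=0$ for
large $K$ \cite[Theorem 2.3.3]{Ho}. Hence $R(-\dd)^KEG=0$. Locally on
$U$, the function $G$ is the product of $u_N$ and a nonvanishing function
killed by all $\dd_i$.
\end{proof}

By $(I_t)$ we have $\F_tG=\rho g_t^*$ on $U^*$, where $\rho$ is a
polynomial in $p$, $1/P^*$ and their conjugates. Choose $e$ so that
$(P^*)^e\rho$ is polynomial in $p$, and put
$u^*=(P^*)^{-e}\alpha^*e^{\tau Q^*}$, regarded as a function of $\xi$.
For large $M$ the operators $(\dd/\dd\xi_i-\omega_i^*)^M$ kill $\F_tG$ on
$U^*$. By Lemma \ref{back}, Lemma \ref{modl}(ii) applies to $u_N$ and
$u^*$, with $S=-\tau Q$ and $S^*=\tau Q^*(\xi/\tau)$. It gives
$Q^{*\prime}\circ Q'=\mathrm{id}$. So $Q'$ is birational and
$Q^{*\prime}=L'$. This completes the proof of Theorem \ref{A}.\qed

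\section{A necessary and sufficient condition over $\C$}

\subsection{The formal Fourier transform}\label{formal}

Let $Q$ and $h$ be holomorphic germs at a point where $\det Q''\neq0$,
and let $L$ be the local Legendre transform of $Q$. The stationary phase
expansion of $(2\pi)^{-n/2}\int h\,e^{\xi x-\tau Q}dx$, with
$\xi=\tau p$, is a formal series
$$
\Sigma(he^{-\tau Q})=\tau^{-n/2}e^{\tau L(p)}\sum_{j\ge0}A_j(h)(p)\tau^{-j},
\qquad A_0(h)=h(L')(\det L'')^{1/2}.
$$
Extend $\Sigma$ to amplitudes $h$ that are Laurent series in $\tau^{-1}$.
The formula for $A_0$ shows that $\Sigma$ is injective. One has
$\Sigma E=\widehat E\Sigma$ for $E\in D[\tau^{\pm1}]$
\cite[Lemma 2.3]{EKP}. Also, $\Sigma$ commutes with $\dd_\tau$, taken at
fixed $x$ on one side and at fixed $\xi$ on the other. These are
universal identities in the Taylor coefficients of $Q$ and $h$. They
follow from integration by parts and differentiation under the integral
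sign in the real, compactly supported case.

Following \cite{KO}, we call $(Q,h)$ \emph{one-loop exact} if $A_j(h)=0$
for all $j\ge1$.

\subsection{Formulation of the criterion}

Over $\C$ we have locally $a=\alpha\bar\beta$, where
$\beta=\prod P_j^{\overline{\la_j'}}$.

\begin{thm}\label{B}
Let $F=\C$ and $\det Q''\not\equiv0$. The following are equivalent.

(i) There are $Q^*,P_j^*,\chi_j^*$ such that $(I_t)$ holds for all $t$.

(ii) $Q'$ is birational, and $(Q,\alpha)$ and $(Q,\beta)$ are one-loop
exact.

In this case $C_t\neq0$, and up to an additive and a multiplicative
constant,
\begin{equation}\label{dual}
Q^*=L,\qquad a^*=a(L')\,|\det L''|^{1/2}.
\end{equation}
For $F=\R$, (i) implies that $(Q,\alpha)$ is one-loop exact and that
$\alpha^*$ is proportional to $A_0(\alpha)$.
\end{thm}

\subsection{Proof of necessity}

Let $F=\R$ or $\C$, and assume (i). If $C_t=0$, then $\F_tG$ is supported
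on $P^*=0$. This contradicts Lemmas \ref{back} and \ref{modl}(i), since
$Q'$ is dominant. By Theorem \ref{A}, $Q'$ is birational, and we may
assume that $Q^*=L$. Put
$$
w=\tau^{-n/2}\alpha^*(p)e^{\tau L(p)},\qquad p=\xi/\tau .
$$

{\bf Step 1.} We show that $\Sigma u=c(\tau)w$ with
$c\in\C[[\tau^{-1}]]$ invertible.

Write $\widehat P^{N'}w=\rho w$. Then $\rho\in\C(p)[\tau^{-1}]$ has
constant term $P(L')^{N'}\neq0$. Define $E_i\in D[\tau^{\pm1}]$ by
$$
\widehat E_i=(P^*)^K\rho\cdot\big(\dd/\dd\xi_i-\dd\log(\rho w)/\dd\xi_i\big).
$$
By $(I_t)$ and Lemma \ref{back}, for each $t$ there are $N,K$ such that
$E_iu_N=0$ for all $i$. Some pair $(N,K)$ serves infinitely many $t$.
Since $E_iu_N/u_N$ is a Laurent polynomial in $\tau$, it then vanishes
identically. Thus $\Sigma u_N$ and $\rho w$ satisfy the same first order
system, and $\Sigma u_N=c(\tau)\rho w$. In other words,
$\widehat P^{N'}(\Sigma u-cw)=0$. Comparing leading terms in $\tau$ shows
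that $\widehat P$ is injective on our formal series. The claim follows.

{\bf Step 2.} We show that $c$ is constant.

Write $Q=Q_1/P^e$ with $Q_1$ a polynomial. From
$(P^e\dd_\tau+Q_1)u=0$ we get
\begin{equation}\label{tau}
\big(P(\dd_\xi)^e\dd_\tau+Q_1(\dd_\xi)\big)(cw)=0 .
\end{equation}
This reads $\rho_1c'+\rho_2c=0$, where
$\rho_1,\rho_2\in\C(p)[\tau^{\pm1}]$ and $\rho_1w=P(\dd_\xi)^ew$. By
Lemma \ref{modl}(i), $\rho_1$ does not vanish identically in $p$ at any
$\tau\in\C^*$. So $c'/c$ is a rational function without poles in $\C^*$.
It is also $O(\tau^{-2})$ at infinity. Hence $c=c_0e^{R}$ with
$R\in\tau^{-1}\C[\tau^{-1}]$.

Now apply Lemma \ref{modl}(i) to (\ref{tau}) in the $n+1$ variables
$(\xi,\tau)$, with $S=\tau L(\xi/\tau)+R(\tau)$. We have $\dd_\xi S=L'$
and $\dd_\tau S=-Q(L')+R'$. The lemma gives $P(L')^eR'=0$, so $R=0$.

Thus $A_0(\alpha)=c_0\alpha^*$, and $A_j(\alpha)=0$ for $j\ge1$. The
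complex conjugate of $(I_t)$ is $(I_{-t})$ for the amplitudes
$\bar a,\bar a^*$. Over $\C$ this gives the same statement for $\beta$,
and (\ref{dual}) follows.\qed

\subsection{Proof of sufficiency}\label{suff}

The point is that multiplication by $\bar P^N$ smooths $g_t$ and commutes
with $D$. This separation of holomorphic and antiholomorphic operators
is familiar from Kashiwara's work \cite{Ka}.

Assume (ii), and define $Q^*,a^*$ by (\ref{dual}). These data are
elementary. Locally $g_t^*=w_1\bar w_2$, where
$w_1=A_0(\alpha)e^{\tau L}$ and $w_2=A_0(\beta)e^{-\tau L}$. Define
$E_i\in D[\tau^{\pm1}]$ by
$$
\widehat E_i=(P^*)^K(\dd/\dd\xi_i-\dd\log w_1/\dd\xi_i).
$$
Since $\Sigma u=\tau^{-n/2}w_1$ and $\Sigma$ is injective, $E_iu=0$ for
all $\tau\neq0$.

Fix $t$. For large $N$ the function $\bar P^Ng_t$, extended by zero, has
as many continuous derivatives as we please. So $E_i(\bar P^Ng_t)=0$ as a
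distribution on $\C^n$. Therefore, locally on $U^*$,
$\F_t(\bar P^Ng_t)=w_1\bar h_1$ with $h_1$ holomorphic. Applying this to
$(\bar a,-t)$ and conjugating, we get $\F_t(P^Ng_t)=h_2\bar w_2$ with
$h_2$ holomorphic. Hence
$$
\F_t(\PP^Ng_t)=(\widehat P^{\,N}w_1)\,\bar h_1
=h_2\,(\widehat{\bar P}{}^{N}\bar w_2),\qquad
\widehat\PP^{\,N}g_t^*=(\widehat P^{\,N}w_1)(\widehat{\bar P}{}^{N}\bar w_2).
$$
By Lemma \ref{modl}(i), the last product is not identically zero. Where
it is nonzero, the ratio of $\F_t(\PP^Ng_t)$ to it is both holomorphic
and antiholomorphic, so it is locally constant. Both functions are real
analytic on the connected set $U^*$, so they are proportional there.
This is (\ref{weak}), and applying $\widehat\PP$ gives it for all larger
$N$.\qed

\subsection{Two examples}

1. Over $\R$, one-loop exactness is not sufficient. Let $Q=x^2/2$ and
$a=\operatorname{sign}x$, so that $\alpha=1$. Then
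$(\dd+\tau x)^{2N+1}(x^{2N}g_t)$ is a nonzero multiple of the delta
function, and its transform is a nonzero constant. If (i) held, $a^*$
would be locally constant. By (\ref{weak}), this transform would then
vanish on $U^*$.

2. Over $\C$, the identity in (i) need not be an equality of
distributions. The locally integrable function
$g_1=\psi(-x_1x_2)/(x_1\bar x_2)$ satisfies (ii). Integrating first in
$x_2$ and then in $x_1$, one finds that $\F_1g_1$ is proportional to
$(\psi(p_1p_2)-1)/(\bar p_1p_2)$. The term without a phase is killed by
$\widehat\PP$ off the axes.

\section{Identities with variable characters}

\subsection{The logarithmic semiclassical condition}

Fix $Q,P_1,\dots,P_k$, with no assumption on $Q''$. Let $\nu$ be the
degree of the rational map
$$
\Phi_s'=Q'-\sum_j s_jP_j'/P_j
$$
for general $s$, with $\nu=0$ if this map is not dominant.

Let $F$ be archimedean, and fix $t$. We call the characters
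\emph{generic} if the exponents $\la_j$ of Section \ref{arch} are
algebraically independent over the field generated by $\tau$ and the
coefficients of $Q$ and the $P_j$.

\begin{definition}
A tempered distribution $T$ is \emph{piecewise elementary} if it is not
supported on an algebraic hypersurface, and satisfies
$\dd_iT=\omega_iT$ outside some algebraic hypersurface, where
$\omega=\sum\omega_idp_i$ is a closed rational form on $\C^n$.
\end{definition}

Such a form can be written as $dR+\sum c_j\,dP_j^*/P_j^*$. So over $\R$
the definition says that $T$ is a multiple of $e^R\prod(P_j^*)^{c_j}$ on
each component of a Zariski open set. Here $R$ and $P_j^*$ may have
complex coefficients.

\begin{lem}\label{pw}
For $F=\C$, a piecewise elementary $T$ equals an elementary function
outside a hypersurface.
\end{lem}

\begin{proof}
We may assume that the exceptional hypersurface is $P^*=0$. The function
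$g^*=e^{R-\bar R}\prod|P_j^*|^{c_j}$ is elementary, and $T/g^*$ is
antiholomorphic on $U^*$. Its value at $p$ is its average against a
radial bump function centered at $p$. Put
$\varrho(p)=2+\|p\|+|P^*(p)|^{-1}$, and take the radius to be a large
negative power of $\varrho(p)$. Each derivative of $1/g^*$ is bounded by a
power of $\varrho$, and $T$ is tempered. So $T/g^*$ is bounded by a power
of $\varrho$. By the theorems of Riemann and Liouville, it is the
conjugate of a rational function. Finally, $z\mapsto\bar z$ is a
character.
\end{proof}

\begin{thm}\label{C}
(i) Let $F=\R$ or $\C$, fix $t$, and consider characters $\chi_j$ with
positive real parts, so that $g_t$ is continuous. For generic
characters, $\F_tg_t$ is piecewise elementary if and only if $\nu=1$. If
$\nu=1$, then for all such characters $\F_tg_t$ is either piecewise
elementary or supported on a hypersurface.

(ii) Let $F$ be non-archimedean of characteristic zero, and fix
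$Q^*,P_j^*$. Suppose that for all $\chi_j$ and $t$ there are $\chi_j^*$
such that $(I_t)$ holds. Then $\nu\le1$.
\end{thm}

So if the data are defined over a number field and $\nu\neq0$, such a
family of identities at one finite place implies one at every infinite
place.

\subsection{The rank of the Fourier transform}

Let $K_0\subset\C$ be a field containing $\tau$ and the coefficients of
$Q$ and the $P_j$. Put $K=K_0(s_1,\dots,s_k)$, and let $D_K$ be the Weyl
algebra over $K$. For a $D_K$-module $M$, put
$\rk M=\dim_{K(\dd)}K(\dd)\otimes_{K[\dd]}M$. Let
$v_s=e^{-\tau Q}\prod P_j^{s_j}$, and write $s+1$ for
$(s_1+1,\dots,s_k+1)$.

\begin{prop}\label{rank}
The module $M=D_Kv_s$ equals $D_Kv_{s+1}$, and $\rk M=\nu$.
\end{prop}

For $Q=0$ this is a form of the known relation between twisted
cohomology, Euler characteristics and critical points; see
\cite{DP,AFST}. We give a proof that allows any phase.

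\begin{proof}
By Bernstein's theory \cite{Be}, $K[x,1/P]v_s$ is holonomic. So it has
finite length and finite rank. The chain $D_KP^Nv_s$ stabilizes. After a
shift of $s$, this gives $v_s=Bv_{s+1}$ with $B\in D_K$, which is the
first claim.

Let $I(s)$ be the annihilator of $v_s$. Choose finitely many generators
of it, including the operators $P^e(\dd_i-\dd_i\log v_s)$ for some $e$.
Right multiplication by $P$ and by $B$ give inverse isomorphisms
\begin{equation}\label{shift}
D_K/I(s+1)\cong D_K/I(s).
\end{equation}
This fact is expressed by finitely many identities among the generators.
The same is true of an isomorphism of $K(\dd)\otimes M$ with a flat
connection of rank $\rk M$ over $K(\dd)$. As in Lemma \ref{modl}, we can
therefore reduce all coefficients modulo a prime $\ell$, keeping $s$
indeterminate, so as to preserve (\ref{shift}), the rank, and the degree
$\nu$. Let $K_\ell=\FF_\ell(s)$, and let $M_\ell$ be the module defined
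by the reduced generators.

The shift $s\mapsto s+1$ of $K_\ell$ has order $\ell$. Composing $\ell$
shifts of (\ref{shift}), we see that the central element $P^\ell$ acts
bijectively on $M_\ell$. So $M_\ell$ is generated by $1$ over
$K_\ell[x,1/P]$. It maps onto $K_\ell[x,1/P]v_s$, and hence equals this
module.

By (\ref{curv}), the operators $\dd_i^\ell$ act on $M_\ell$ as
multiplication by the components of
$-\tau\Phi'_\sigma(x_1^\ell,\dots,x_n^\ell)$. Here the
$\sigma_j=(s_j^\ell-s_j)/\tau$ are algebraically independent over
$\FF_\ell$. So $M_\ell$ has rank $\ell^n\nu$ over
$K_\ell[\dd_1^\ell,\dots,\dd_n^\ell]$. This rank is also $\ell^n\rk M$.
\end{proof}

\subsection{Proof of Theorem \ref{C}(i)}

Put $T=\F_tg_t$. Let $\sigma\in\R_{>0}^k$, and let $E(\theta)\in D[\theta]$
kill $v_{\la+\theta\sigma}$. Then $E(\theta)$ kills the distribution
$g_t\prod|P_j|^{\theta\sigma_j}$ for $\operatorname{Re}\theta\gg0$,
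because this function is then sufficiently smooth. By analytic
continuation, $E(0)g_t=0$.

Suppose that $\nu=1$. For each $i$, Proposition \ref{rank} gives a
relation
$$
\big(A_i(\dd,s)x_i-B_i(\dd,s)\big)v_s=0
$$
with polynomials $A_i,B_i$ that are not both zero. Restrict it to the
line $s=\la+\theta\sigma$ for general $\sigma$, and divide by the highest
possible power of $\theta$. At $\theta=0$ we get equations
$A_i^0\,\dd_iT=B_i^0\,T$, where $A_i^0,B_i^0$ are polynomials in $p$, not
both zero. Suppose that $T$ is not supported on a hypersurface. Then all
$A_i^0$ are nonzero, and $\sum(B_i^0/A_i^0)dp_i$ is closed by the
equality of mixed derivatives. So $T$ is piecewise elementary.

Now let the characters be generic. Take $K_0$ minimal. Then $s\mapsto\la$
embeds $K$ in $\C$, so $\rk Du=\nu$. If $T$ is supported on a
hypersurface, Lemma \ref{back} with $N=0$ shows that $u$ is
$\C[\dd]$-torsion, so $\nu=0$. Conversely, if $\nu=0$, a relation
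$A(\dd,s)v_s=0$ shows that $T$ is supported on a hypersurface. Finally,
if $T$ is piecewise elementary, Lemma \ref{back} gives
$x_iu\in\C(\dd)u$ in $\C(\dd)\otimes Du$ for all $i$, so $\nu\le1$.
Together these statements prove (i).\qed

Over $\C$ the same argument gives a criterion with no assumption on
either $Q$ or the characters, although a less explicit one.

\begin{prop}
Let $F=\C$, fix $t$, and let $N$ be large. Then $\F_t(\PP^Ng_t)$ is a
nonzero elementary function outside a hypersurface if and only if
$\rk Du_N=1$.
\end{prop}

\begin{proof}
The annihilator of $u$ in $D$ is finitely generated. As in Section
\ref{suff}, it kills $\bar P^Ng_t$ for large $N$. So $Eu_N=0$ if and only
if $E(\PP^Ng_t)=0$. Hence $\rk Du_N=0$ exactly when the transform is
supported on a hypersurface, and $\rk Du_N=1$ exactly when it is
piecewise elementary. Now use Lemma \ref{pw}.
\end{proof}

\subsection{Proof of Theorem \ref{C}(ii)}

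We may assume that the $P_j^*$ are irreducible and pairwise
non-proportional. Let $s\in F^k$ be such that $\Phi_s'$ is dominant. It
suffices to show that $\Phi_s'$ is birational.

Fix a small compact open subgroup of $F^*$ on which $\log$ is an
isomorphism onto an ideal of $\OO$. For each $t$, choose $\chi_j$ equal to
$\psi(ts_j\log z)$ on this subgroup. There the corresponding $\chi_j^*$
equal $\psi(ts_j^*\log z)$ for some $s_j^*=s_j^*(t)\in F$. On small balls
independent of $t$, the functions $g_t$ and $g_t^*$ are then multiples of
$\psi(-t\Phi_s)$ and $\psi(t\Psi_t)$, where
$$
\Phi_s=Q-\sum s_j\log P_j,\qquad \Psi_t=Q^*+\sum s_j^*\log P_j^* .
$$

Let $x_0\in U$ be such that $p_0=\Phi_s'(x_0)\in U^*$. The proof of
(\ref{coh}) applies without change. Put $\mu=\max(1,|s_j^*|)$, and cut the
domain of integration into balls of radius $\asymp|\delta|\mu^{-1/2}$. As
in Section \ref{nonarch}, we get
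$\Psi_t'(p_1)-x_0=O(\mu^{1/2}|\eps|)$ for some $p_1\in p_0+\eps\OO^n$.
Hence $\Psi_t'(p_0)-x_0=O(\mu|\eps|)=o(\mu)$.

Choose a sequence $t\to\infty$, independent of $x_0$, along which
$(1:s_1^*:\dots:s_l^*)$ converges in $\mathbb P^l(F)$ to a point
$(\sigma_0:\dots:\sigma_l)$. In the limit,
$$
\sigma_0\big(Q^{*\prime}(p_0)-x_0\big)+
\sum_{j\ge1}\sigma_jP_j^{*\prime}(p_0)/P_j^*(p_0)=0
$$
for all such $x_0$. The forms $dP_j^*/P_j^*$ are linearly independent and
$\Phi_s'$ is dominant, so $\sigma_0\neq0$. Thus $x_0$ is a rational
function of $p_0$.\qed

\section{Functional equations for homaloidal polynomials}

\subsection{Formulation of the theorem}

Let $f$ be a real homogeneous polynomial of degree $m>0$ on $\R^n$. It is
called \emph{homaloidal} if $f'/f$ is birational. Its multiplicative
Legendre transform $f_*$ is then the rational function defined by
$f_*(f'/f)=1/f$. The map $f_*'/f_*$ is the inverse of $f'/f$, and the
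Legendre transform of $\log f$ is $m+\log f_*$ \cite[\S3.3]{EKP}. Put
$H=\det(\log f_*)''$.

Write $\F=\F_1$. Let $|f|_i^s$ be equal to $|f|^s$ on the $i$-th
connected component of $\{f\neq0\}$ and to zero elsewhere. It continues
to a tempered distribution meromorphic in $s$ \cite{Be}.

\begin{thm}\label{D}
(i) The polynomial $f$ is homaloidal if and only if $\F|f|^s$ is
piecewise elementary for generic $s$ with $\operatorname{Re}s>0$. In this
case there are a monic polynomial $r\in\C(p)[s]$ and a nonempty Zariski
open set $\Omega\subset\R^n$ such that, on the $j$-th component of
$\Omega$,
\begin{equation}\label{lfe}
\F|f|_i^s=\gamma_{ij}(s)\,r(p,s)\,|f_*|^{-s}|H|^{1/2},
\qquad\operatorname{Re}s>0,
\end{equation}
with $\gamma_{ij}$ meromorphic.

(ii) Let $f,f^\vee$ be irreducible real forms of degree $m$. An identity
of distributions on $\R^n$
\begin{equation}\label{ss}
\F|f|_i^s=\sum_j\gamma_{ij}(s)\,|f^\vee|_j^{-s-n/m}\qquad\text{for all }i,
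\end{equation}
with $\gamma_{ij}$ meromorphic, exists if and only if $f$ is homaloidal,
$f^\vee$ is proportional to $f_*$, and
$f(\dd)f_*^{s+1}=b(s)f_*^s$ for some polynomial $b$.
\end{thm}

Equation (\ref{ss}) is the local functional equation considered in
\cite{SK}.

\subsection{Proof of (i)}

The first statement is Theorem \ref{C}(i) for $Q=0$. Let $f$ be
homaloidal, $K=\C(s)$ and $M=D_Kf^s$. Then $\rk M=1$.

The graded module $M$ has no $K[\dd]$-torsion. Indeed, let $A(\dd,s)$ be
homogeneous in $\dd$ and polynomial in $s$, and let $h\in\C(x)[s]$. If
$A_0,h_0$ are their leading coefficients in $s$, then the leading
coefficient of $f^{-s}A(hf^s)$ is $A_0(f'/f)h_0\neq0$.

So the Fourier transform of $M$ embeds in a connection of rank one
$K(p)y_s$, with $f^s\mapsto y_s$ and $dy_s=\omega(s)y_s$. Here $d$ acts on
$p$ only. By homogeneity $\omega$ is invariant under dilations, so we
need not distinguish $\xi$ from $p$. The image of $f^{s+1}$ is
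$f(\dd)y_s=\rho y_s$ with $\rho\in K(p)^*$. Therefore
$\omega(s+1)=\omega(s)+d\log\rho$.

Put $w_s=f_*^{-s}H^{1/2}$. Apply Section \ref{formal} with $Q=\log f$,
$h=1$ and $\tau=-s$. It shows that $dy=\omega(s)y$ has a formal solution
$w_s(1+O(1/s))$. Hence $\omega^0(s)=\omega(s)-d\log w_s$ vanishes at
$s=\infty$, and
$$
\omega^0(s+1)-\omega^0(s)=d\log(\rho f_*).
$$
Expand in partial fractions in $s$ over the algebraic closure of
$\C(p)$. The polar part of the right side at $s=\zeta$ is an integer
multiple of $d\log(s-\zeta)$. The form $\omega^0$ has no pole at
$\zeta+j$ for large integers $j$. By descending induction on $j$, its
polar part at $\zeta$ is $m_\zeta\,d\log(s-\zeta)$ with $m_\zeta$ an
integer.

Put $r=\prod(s-\zeta)^{m_\zeta}$, the product being over nonconstant
$\zeta$. The exponents are Galois invariant, so $r\in\C(p,s)$, and
$\omega^0=d\log r$. Like $\omega^0$, the function $r$ is invariant under
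dilations of $p$. We may take $y_s=r(s)w_s$, and then
\begin{equation}\label{rec}
f(\dd)\big(r(s)w_s\big)=b_1(s)\,r(s+1)\,w_{s+1},\qquad b_1\in\C(s)^* .
\end{equation}
By (\ref{rec}), if $\zeta$ is a pole of $r$ then so is $\zeta-1$. Hence
$r$ has no poles, that is, it is a polynomial in $s$.

Let $A(p,s)$ be a denominator of $\omega$. As in the proof of Theorem
\ref{C}, the distribution $T_s=\F|f|_i^s$ satisfies
$A\,dT_s=A\omega T_s$. Let $\Omega$ be a Zariski open set on which $f_*$,
$H$ and the coefficients of $r$ are regular, and on which $f_*$, $H$ and
the leading coefficient of $A$ in $s$ do not vanish. On a connected,
relatively compact open subset of $\Omega$, the function $Ar$ has no
zeros when $|s|$ is large. So (\ref{lfe}) holds there for large $s$. By
analytic continuation it holds for $\operatorname{Re}s>0$. Exhausting
each component of $\Omega$ by such subsets proves (i).\qed

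\subsection{Proof of (ii)}

Assume (\ref{ss}). Then $\F|f|^s$ is piecewise elementary for generic
$s$, so $f$ is homaloidal. Comparing (\ref{ss}) with (\ref{lfe}) gives
$$
d\log r-s\,d\log f_*+\tfrac12d\log H=-(s+n/m)\,d\log f^\vee .
$$
Expand at $s=\infty$. We find that $f^\vee$ is proportional to $f_*$,
that $H$ is proportional to $f_*^{-2n/m}$, and that $r=1$. Now
(\ref{rec}) is the required identity.

Conversely, assume the three conditions. The map $f_*'/f_*$ is an
isomorphism from $\{f_*\neq0\}$ onto $\{f\neq0\}$. So $H$ is a unit of
$\R[p,1/f_*]$ of degree $-2n$, and $w_s$ is proportional to
$f_*^{-s-n/m}$. Thus $f(\dd)w_s=b_0(s)w_{s+1}$, where $b_0$ has degree $m$
because $f(f_*'/f_*)\neq0$.

We claim that $r=1$. Let $h(p)$ be rational and homogeneous of degree
$0$. At $x=f_*'/f_*$ we have $f'(x)=f(x)p$. So in the Leibniz formula for
$f(\dd)(hw_s)$, the terms of order $s^{m-1}$ involving $h'$ add up to a
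multiple of $\sum p_i\dd_ih=0$. Therefore
\begin{equation}\label{leib}
f(\dd)(hw_s)=b_0(s)\big(h+O(s^{-2})\big)w_{s+1},
\end{equation}
with no error term if $h=1$. Suppose that $r\neq1$. For a general point
$p_0$, write
$$
\tilde r(s)=r(p,s)/r(p_0,s)=1+hs^{-j}+\cdots,\qquad h\neq0,\ j\ge1 .
$$
By (\ref{rec}) and (\ref{leib}),
$\tilde r(s)+O(s^{-j-2})=c(s)\tilde r(s+1)$ with $c$ independent of $p$.
Setting $p=p_0$ gives $c=1+O(s^{-j-2})$. This contradicts
$\tilde r(s+1)-\tilde r(s)=-jhs^{-j-1}+\cdots$, and proves the claim.

So the Fourier transform takes the annihilator of $f^s$ in $D[s]$ onto
the annihilator $J$ of $w_s$. By analytic continuation, $J$ kills the
distributions $\F|f|_i^s$ and $|f_*|_j^{-s-n/m}$. It contains the
operators $f_*\dd_i+(s+n/m)\dd_if_*$. Hence there are meromorphic
$\gamma_{ij}$ for which the difference $\Delta_s$ of the two sides of
(\ref{ss}) is supported on $f_*=0$.

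By Bernstein's functional equation \cite{Be}, for every $N$ the ideal $J$
contains an operator $B_Nf_*^N-b_N(s)$ with $0\neq b_N\in\C[s]$. Let $s$
avoid the poles of $\Delta_s$ and the countably many roots of the $b_N$.
For large $N$ we have $f_*^N\Delta_s=0$, so $\Delta_s=0$. This proves
(\ref{ss}).\qed

\medskip
\noindent{\bf Question.} Is $r=1$ for every homaloidal polynomial? We
know no example with $r\neq1$. A positive answer would make the last
condition in Theorem \ref{D}(ii) superfluous.

\end{document}
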